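# A short proof of the Manfredi–Villamor theorem by radial stretching

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonconstant $W^{1,n}_{\rm loc}$ mapping with dilatation in $L^p_{\rm loc}$, $p>n-1$, is continuous, discrete and open. We give a short and complete proof. The main step applies the simplest Caccioppoli inequality to the radial stretchings $|F|^{1/k-1}F$ and lets $k\to\infty$. The proof uses no $n$-superharmonic functions, logarithmic weights, capacity or Hausdorff measure estimates, and it does not invoke the Titus–Young theorem.

## 1. The theorem and its known proofs

Throughout, $n\ge2$ and $\Omega\subset\mathbb R^n$ is a domain. We write $|DF|$ for the operator norm and $J_F=\det DF$. A map is *discrete* if each of its fibres consists of isolated points.

**Theorem.** *Let $F\in W^{1,n}_{\rm loc}(\Omega;\mathbb R^n)$ satisfy*
$$|DF|^n\le K J_F\quad\text{a.e.},\tag{1}$$
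*where $K:\Omega\to[1,\infty)$ belongs to $L^p_{\rm loc}(\Omega)$. Suppose that $p>n-1$, or that $n=2$ and $p=1$. Then $F$ has a continuous representative, which is either constant or both discrete and open.*

For $p>n-1$ this is Theorem 1.1 of Manfredi and Villamor [MV1], proved in detail in [MV2]. (Put $K=1$ where $DF=0$.) The case of bounded $K$ is due to Reshetnyak [R], and the planar case to Iwaniec and Šverák [IS]. Heinonen and Koskela [HeK] had treated quasi-light maps. Continuity is due to Vodop'yanov and Gol'dshtein [VG]. The range of $p$ is sharp: discreteness can fail for $p<n-1$ by an example of Ball [B], and for $p=n-1$, $n\ge3$, by an example of Hencl and Rajala [HR].

**The simplest earlier proof.** Manfredi and Villamor estimate the gradient of $\log\log(1/|F|)$ using specially constructed $n$-superharmonic functions. The simplest earlier proof I know is that of Onninen and Zhong [OZ]; see also [HK, Chapter 3], and [KO, §2] for a recent account of the method. This route has four stages.

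1. Prove a weighted inequality for the Jacobian, with a general weight $\Psi(|F|^2)$.
2. Insert and estimate the weight
$$\Psi(t)=\frac1{2t^{n/2}}\int_0^t\frac{ds}{(1+\varepsilon 2^{1/s})\,s\log^n(1/s)},$$
and let $\varepsilon\to0$ to bound the gradient of $\log\log(1/|F|)$.
3. Deduce that $F^{-1}(0)$ has zero one-dimensional Hausdorff measure, using a result on the size of the set where a Sobolev function is infinite.
4. Use the topological theorem that a sense-preserving map with totally disconnected fibres is discrete and open [TY].

The 2026 extension [KOZ] also proceeds through the Hausdorff dimension of a fibre.

**What is new.** The statement of the theorem is not new. The contribution is a direct argument, Steps 2 and 3 below, that replaces stages 1–3.

As $k\to\infty$, the functions $|F|^{1/k}$ converge at every point to the indicator function of $\{F\ne0\}$. The stretching $y\mapsto |y|^{1/k-1}y$ multiplies the dilatation by at most $k$, but its radial derivative is $k$ times smaller than its tangential derivative. These two effects cancel exactly in the Caccioppoli inequality, and it follows that the gradients of $|F|^{1/k}$ tend to zero. The indicator function is therefore constant on almost every sphere. So almost every sphere misses $F^{-1}(0)$, and zeros can be counted in round balls.

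Steps 1 and 4 are known arguments, included to make the proof complete. Step 1 is the weak monotonicity proof of continuity [M, IKO], and Step 4 is the classical degree count. Powers are also familiar test functions from Moser's iteration, and inequality (4) below could be derived from the general weighted inequality of [OZ]. The new point is to send the exponent to zero and use the two-valued limit.

## 2. Three standard facts

We use the basic calculus of Sobolev functions: the chain rule, truncation, traces, and the vanishing of the gradient a.e. on a level set. Beyond this we need three facts, none of which involves the dilatation. Once a centre is fixed, $B_r$ denotes the open ball of radius $r$, and $S_r=\partial B_r$.

**(A) Stokes' theorem.** *If $G\in W^{1,n}_{\rm loc}(\Omega;\mathbb R^n)$ and one component of $G$ has compact support in $\Omega$, then $\int_\Omega J_G=0$.*

For smooth $G$ this is Stokes' theorem. The general case follows by mollification.

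**(B) Morrey's inequality on spheres.** *Let $n-1<q<\infty$, or let $n=2$ and $q=1$. If $v\in W^{1,q}(B_R)$, then for a.e. $r\in(0,R)$ the trace of $v$ on $S_r$ is continuous and*
$$\Big(\operatorname*{osc}_{S_r}v\Big)^q\le C(n,q)\,r^{q-n+1}\int_{S_r}|\nabla v|^q .$$

By Fubini's theorem the trace lies in $W^{1,q}(S_r)$ for a.e. $r$. The estimate is then Morrey's inequality in dimension $n-1$, or the fundamental theorem of calculus if $n=2$. For continuous $v$, the trace is the restriction.

**(C) The degree formula.** *Let $F\in W^{1,n}_{\rm loc}(\Omega;\mathbb R^n)$ be continuous, let $B\Subset\Omega$ be a ball, and let $D$ be a closed ball disjoint from $F(\partial B)$. There is an integer $d$ such that*
$$\int_B\varphi(F)\,J_F=d\int_{\mathbb R^n}\varphi$$
*for every continuous $\varphi:\mathbb R^n\to\mathbb R$ that vanishes outside $D$.*

We recall the proof. For smooth $F$, the change of variables formula turns the left side into $\int\varphi N$, where the integer $N(y)$ counts the preimages of $y$ in $B$ with the sign of $J_F$. Let $\psi\in C_c^\infty(\operatorname{int}D)$. Replacing $F^i$ by $\chi_B\,\psi(F)$ in (A) gives $\int N\,\partial_i\psi=0$ for each $i$. So $N$ is a.e. constant on $D$.

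For general $F$, the mollifications converge uniformly on $\overline B$ and their Jacobians converge in $L^1(B)$. Their integers $d$ therefore converge, and the formula passes to the limit.

## 3. Proof of the theorem

We may assume $p<\infty$. By (1),
$$J_F\ge0\ \text{ a.e.},\qquad DF=0\ \text{ a.e. on }\{J_F=0\}.\tag{2}$$

### Step 1. Continuity

Fix a ball $B_R\Subset\Omega$ and a component $v=F^i$. Take a radius $r$ for which (B) holds with $q=n$, and let $M=\max_{S_r}v$. The function $\psi=\chi_{B_r}(v-M)^+$ lies in $W^{1,n}(\Omega)$ and has compact support. Replacing $F^i$ by $\psi$ in (A) gives
$$\int_{B_r\cap\{v>M\}}J_F=0 .$$
By (2), $\nabla\psi=0$ a.e. Hence $\psi=0$, that is, $v\le M$ a.e. in $B_r$. In the same way $v\ge\min_{S_r}v$ a.e. in $B_r$.

For $0<s<R$ and a.e. $r\in(s,R)$, fact (B) now gives $(\operatorname{ess\,osc}_{B_s}v)^n\le Cr\int_{S_r}|DF|^n$. Divide by $r$ and integrate:
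$$\Big(\operatorname*{ess\,osc}_{B_s}v\Big)^n\log\frac Rs\le C\int_{B_R}|DF|^n .$$
So the essential oscillation of $F$ tends to zero at every point, and the limits of its averages define a continuous representative.

From now on $F$ is continuous and nonconstant. Put $Z=F^{-1}(0)$. The hypotheses are unchanged when a constant is subtracted from $F$. It therefore suffices to show that each $a\in Z$ is isolated in $Z$, and that $F$ maps every neighbourhood of $a$ onto a neighbourhood of $0$.

### Step 2. Radial stretching

For $k=1,2,\dots$ put
$$\rho_k=\sqrt{|F|^2+4^{-k}},\qquad u_k=\rho_k^{1/k},\qquad G_k=\rho_k^{1/k-1}F .$$
These are smooth functions of $F$, so they are continuous and belong to $W^{1,n}_{\rm loc}$. They satisfy $|G_k|\le u_k\le1+|F|$.

**Claim.** *$\nabla u_k\to0$ in $L^q_{\rm loc}(\Omega)$, where $q=np/(p+1)$.*

Let $w_k=\frac1k\rho_k^{1/k-1}|DF|$, so that $|\nabla u_k|\le w_k$. We have $w_k\to0$ a.e., because $\rho_k^{1/k-1}\to1/|F|$ off $Z$ and $DF=0$ a.e. on $Z$. By the chain rule,
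$$DG_k=\rho_k^{1/k-1}\Big[I-\Big(1-\frac1k\Big)\frac{F\otimes F}{\rho_k^2}\Big]DF .$$
The symmetric matrix in brackets has $n-1$ eigenvalues equal to $1$, and its remaining eigenvalue lies in $[1/k,1]$. Together with (1), this gives
$$|DG_k|\le k\,w_k,\qquad J_{G_k}\ge k^{n-1}\,\frac{w_k^n}{K}.\tag{3}$$

Let $0\le\eta\in C_c^\infty(\Omega)$. Apply (A) to $(\eta^nG_k^1,G_k^2,\dots,G_k^n)$. Since a determinant is bounded by the product of the lengths of its rows,
$$\int\eta^nJ_{G_k}\le n\int\eta^{n-1}|\nabla\eta|\,|G_k|\,|DG_k|^{n-1}.$$
Now insert (3). **The factors $k^{n-1}$ cancel.** With $t_k=\eta w_k$ we obtain
$$\int\frac{t_k^n}{K}\le C\int t_k^{n-1},\tag{4}$$
where $C=n\max\big(|\nabla\eta|(1+|F|)\big)$ does not depend on $k$.

Both sides of (4) are finite, so we may rewrite it as
$$\int\frac{t_k^n}{K}\le\int t_k^{n-1}\Big(2C-\frac{t_k}{K}\Big).$$
The integrand on the right is positive only where $0<t_k<2CK$. Its positive part is therefore at most the integrable function $(2C)^nK^{n-1}\chi_{\operatorname{supp}\eta}$, and it tends to $0$ a.e. By dominated convergence, $\int t_k^n/K\to0$. Hölder's inequality gives
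$$\int t_k^q\le\Big(\int\frac{t_k^n}{K}\Big)^{\frac p{p+1}}\Big(\int_{\operatorname{supp}\eta}K^p\Big)^{\frac1{p+1}}\longrightarrow0 .$$
Since $\eta|\nabla u_k|\le t_k$, the claim follows.

### Step 3. Almost every sphere misses $Z$

At *every* point of $\Omega$,
$$u_k\longrightarrow u:=\begin{cases}1/2&\text{on }Z,\\ 1&\text{on }\Omega\setminus Z.\end{cases}$$
The $u_k$ are locally uniformly bounded, so the claim shows that $\nabla u=0$ as a distribution. Thus $u$ is a.e. constant. Since $\Omega\setminus Z$ is open and nonempty, $Z$ has measure zero.

Fix any ball $B_R\Subset\Omega$. By the claim and Fatou's lemma,
$$\liminf_{k\to\infty}\int_{S_r}|\nabla u_k|^q=0\qquad\text{for a.e. }r\in(0,R).$$
If $p>n-1$ then $q>n-1$, and if $n=2$, $p=1$ then $q=1$. So (B) applies to each $u_k$, and for a.e. $r$,
$$\operatorname*{osc}_{S_r}u\le\liminf_{k\to\infty}\ \operatorname*{osc}_{S_r}u_k=0 .$$
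For such $r$, either $S_r\subset Z$ or $S_r\cap Z=\emptyset$. The first case occurs only for a null set of radii, because $Z$ has measure zero.

### Step 4. Openness and discreteness

Call a ball $B\Subset\Omega$ *good* if its centre lies in $Z$ and $\partial B\cap Z=\emptyset$. By Step 3, every point of $Z$ is the centre of arbitrarily small good balls.

Let $B$ be good, let $0<\delta<\min_{\partial B}|F|$, and put $D=\{|y|\le\delta\}$. Let $d(B)$ be the integer given by (C). It does not change when $\delta$ decreases.

We claim that $d(B)\ge1$. Otherwise, apply (C) to $\varphi(y)=(\delta-|y|)^+$. By (2), $DF=0$ a.e. on $B\cap\{|F|<\delta\}$. Then $\varphi(F)$ has zero gradient in $B$, so it is constant on $\overline B$. But it equals $\delta$ at the centre and $0$ on $\partial B$, a contradiction.

*Openness.* Suppose the compact set $F(\overline B)$ does not contain $D$. Then there is a continuous $\varphi$ with integral $1$ supported in $D\setminus F(\overline B)$, and (C) gives $d(B)=0$. This is impossible, so $F(\overline B)\supset D$. Hence $F$ maps every neighbourhood of a point of $Z$ onto a neighbourhood of $0$.

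*Discreteness.* Given $m$ distinct points of $Z\cap B$, choose disjoint good balls $B^1,\dots,B^m\subset B$ centred at them. Take a continuous $\varphi\ge0$ with integral $1$, supported so close to $0$ that (C) applies to $B$ and to every $B^j$. Since $J_F\ge0$,
$$m\le\sum_{j=1}^m d(B^j)=\sum_{j=1}^m\int_{B^j}\varphi(F)J_F\le\int_B\varphi(F)J_F=d(B).$$
Thus $Z\cap B$ is finite, and every point of $Z$ is isolated. ∎

## 4. Comparison with the earlier proofs

| | Earlier proofs [MV2], [OZ] | This proof |
|---|---|---|
| Test object | A spliced $n$-superharmonic function, or an integral weight with logarithms | The radial stretching $G_k$ |
| What must be checked | Superharmonicity, or a weighted Jacobian inequality and bounds on the weight | The eigenvalues of a rank-one perturbation of $I$ |
| Limit function | $\log\log(1/\lvert F\rvert)$, which is infinite on the fibre | A function with two values and zero gradient |
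| Passage to the fibre | A capacity or Hausdorff measure estimate | Fatou's lemma and (B), which is already needed for continuity |
| Topology | Sense-preserving maps with totally disconnected fibres | Formula (C) on round balls |

The proof also shows where the sharp exponent enters. Steps 1 and 2 hold for $p=n-1$ in every dimension. The strict inequality $p>n-1$ is used only once, to apply Morrey's inequality on $(n-1)$-dimensional spheres in Step 3.
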